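# A sharp volume bound for Conway sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a Conway sum of $n\ge4$ tangles whose belted links are hyperbolic. We show that the volume of $K$ differs from the total volume of the belted links by at most an explicit constant $\Delta_n\sim4\pi^2/n$, independent of the tangles. The constant is optimal for every even $n\ge6$. For sums of alternating tangles, this removes the multiplicative loss from the twist number bound of Futer, Kalfagianni and Purcell, and extends its range from $n\ge12$ to $n\ge4$. It also gives a bound in terms of the Jones polynomial with optimal leading coefficient.

## 1. Introduction

A *tangle* is a properly embedded 1-manifold in a ball, with four endpoints NW, NE, SW, SE. Closed components are allowed. The *Conway sum* $K(T_1\cdots T_n)$ is obtained by joining the tangles from west to east and then joining NW to NE and SW to SE.

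The *belted link* of $T$ is $K(T)$ together with an unknotted circle, the *belt*, around the two closing arcs. Call $T$ *admissible* if its belted link is hyperbolic, and write $b(T)$ for the volume of that link. A *clasp* is a rational tangle of slope $p/2$ with $p$ odd.

We write $\operatorname{vol}(K)$ for the sum of the volumes of the hyperbolic pieces of $S^3\setminus K$. The regular ideal tetrahedron and octahedron have volumes $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$.

### Previous results

Futer, Kalfagianni and Purcell [FKP, Theorem 1.5] proved the following. If $D$ is the Conway sum of $n\ge12$ prime alternating tangle diagrams, none an east–west twist, then its link $K$ is hyperbolic and

$$
\operatorname{vol}(K)\ge c_n\,\frac{v_8}{2}\,(\operatorname{tw}(D)-3),\qquad
c_n=\left(1-\Big(\frac{8\pi}{11.524+n\sqrt[4]{2}}\Big)^2\right)^{3/2}. \tag{1}
$$

Here $\operatorname{tw}$ is the twist number. The factor $c_n$ can be very small: $c_{12}<0.012$. For general admissible tangles, their proof gives $\operatorname{vol}(K)\ge c_n\sum b(T_i)$. For knots whose positive and negative parts are strongly alternating, they deduce [FKP, Corollary 1.7]

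$$
\operatorname{vol}(K)\ge c_n\,\frac{v_8}{4}\,(|\beta|+|\beta'|-6), \tag{2}
$$

where $\beta,\beta'$ are the second and next-to-last coefficients of the Jones polynomial.

Three other kinds of estimate are available.

* Adams et al. [A+] bound the volume of a sum of an even number $n$ of tangles by the average volume of their *replicants*, assuming these are hyperbolic. A replicant is the sum of $n$ alternately reflected copies of one tangle. Its volume has to be computed for each tangle and each $n$.
* For Montesinos links, [FKP3] and [FP] give bounds in terms of state graphs. For reduced diagrams with at least three tangles of each sign, [FKP3, Theorem 9.12] gives $\operatorname{vol}(K)\ge\frac{v_8}{4}(\operatorname{tw}(D)-\#K)$, where $\#K$ is the number of components.
* Hodgson and Kerckhoff [HK] give additive bounds for Dehn filling along slopes of normalized length at least $7.515$. The meridian of the belt can have normalized length $\sqrt n/2$, so their bounds cover all sums only for $n>225$.

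### New results

For $0\le\theta\le\pi/2$ put

$$
\delta(\theta)=2\int_0^\theta\operatorname{artanh}(\sin s)\,ds
=v_8-4\Lambda\Big(\frac\pi4+\frac\theta2\Big)-4\Lambda\Big(\frac\pi4-\frac\theta2\Big),
$$

where $\Lambda$ is the Lobachevsky function. The two expressions have the same derivative and both vanish at $0$, since $v_8=8\Lambda(\pi/4)$. Note that $\delta(\pi/2)=v_8$. For $n\ge4$ define

$$
\Delta_n=k\,\delta(\pi/k)+k'\,\delta(\pi/k'),\qquad k=\lfloor n/2\rfloor,\quad k'=\lceil n/2\rceil .
$$

Since $\delta$ is convex and $\delta(\theta)=\theta^2+O(\theta^4)$, the sequence $\Delta_n$ decreases and $\Delta_n\sim4\pi^2/n$.

| $n$ | 4 | 5 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|
| $\Delta_n$ | $4v_8$ | $3v_8$ | $2v_8$ | $5.218\ldots$ | $4.087\ldots$ | $12v_8-40v_3=3.368\ldots$ |

**Theorem A.** *Let $T_1,\dots,T_n$ be admissible tangles, with $n\ge4$. If $n=4$, assume they are not all clasps. Then $K=K(T_1\cdots T_n)$ is hyperbolic, and*

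$$
\sum_{i=1}^n b(T_i)-\Delta_n\ \le\ \operatorname{vol}(K)\ <\ \sum_{i=1}^n b(T_i).
$$

*For every even $n\ge6$, the minimally twisted $n$-chain link attains the lower bound.*

For four clasps the lower bound is $0$, so it holds in that case too.

Thus the volume lost in filling the belt is bounded independently of the tangles. The loss $(1-c_n)\sum b(T_i)$ allowed in [FKP] is unbounded for each fixed $n$.

All tangle diagrams below are connected and have a crossing. Call a crossing *horizontal* if the north and south regions of the diagram meet there. Such crossings form at most one twist region. Let $t(T)$ be the number of the other twist regions. An *east–west twist* is a single row of horizontal crossings.

**Theorem B.** *Let $D$ be the Conway sum of $n\ge4$ prime alternating tangle diagrams $T_i$, none an east–west twist. Its link $K$ is hyperbolic, except possibly for a sum of four clasps, and*

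$$
\operatorname{vol}(K)\ \ge\ v_8\sum_{i=1}^n\Big\lceil\frac{t(T_i)}2\Big\rceil-\Delta_n\ \ge\ \frac{v_8}{2}\,(\operatorname{tw}(D)-1)-\Delta_n .
$$

*The first inequality is sharp for every even $n\ge6$.*

For $n\ge12$ we have $\Delta_n<v_8$, and hence

$$
\operatorname{vol}(K)>\frac{v_8}{2}\,(\operatorname{tw}(D)-3).
$$

This is (1) with $c_n$ replaced by $1$. For every $n\ge4$, the coefficient of $\operatorname{tw}(D)$ now matches the Agol–Storm–Thurston bound for alternating links.

**Theorem C.** *Keep the hypotheses of Theorem B.*

1. *If $D$ is adequate, then*
$$\operatorname{vol}(K)\ge v_8\big(\max\{|\beta|,|\beta'|\}-1\big)-\Delta_n .$$
*No such bound holds with a larger coefficient in place of $v_8$ and a uniformly bounded additive term.*
2. *If all the $T_i$ are rational, then*
$$\operatorname{vol}(K)>2v_3\,(\operatorname{tw}(D)-1)-0.34\,n-\Delta_n .$$

The diagrams in (2) are adequate [LT]. So part 1 improves the coefficient of $|\beta|+|\beta'|$ in (2) from $c_nv_8/4$ to $v_8/2$.

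There is no analogue of Theorem A for $n=2$: a rational tangle and its reflection sum to an unlink, while $b$ is unbounded on rational tangles. We do not treat $n=3$, and we do not claim that $\Delta_n$ is optimal for odd $n$.

### Method

We cut a belted link complement along its twice-punctured disc and open the belt cusp into a geodesic edge of dihedral angle $\theta$. The main new step is the sharp inequality $\tanh(\ell/4)\le\sin\theta$ for the length $\ell$ of this edge. Integrating it compares the volume of every replicant with $b(T)$. We pass from replicants to general sums by repeated reflection, an idea due to [A+]. We give that step in full, since we need it for odd $n$ and for non-hyperbolic replicants.

## 2. Background

View $S^3$ as an open book with the belt as binding and with disc pages. A Conway sum is formed by placing one tangle between each pair of consecutive pages, among $n$ chosen pages. The boundary of each tangle ball consists of a west page and an east page, each punctured twice. They meet along a curve $\gamma$, the binding.

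We use the following results.

**Belted sums** [A1]. If $T$ is admissible, a page is isotopic to a totally geodesic thrice-punctured sphere in the belted link complement. Consequently a sum $T+T'$ of admissible tangles is admissible, and $b(T+T')=b(T)+b(T')$. Adding a horizontal crossing changes neither admissibility nor $b$.

The belted link of the tangle $1/2$ is the Whitehead link, so every clasp has $b=v_8$. Every admissible tangle has $b\ge v_8$, because its belted link has at least two components [Ag]. In particular, a sum of two or more admissible tangles is not a clasp.

**Cutting and doubling** [AST, Theorem 9.1]. If $Q$ is an essential surface in a finite-volume hyperbolic 3-manifold $M$, then

$$\operatorname{vol}(M)\ge\tfrac12 v_3\,\|D(M\backslash\!\backslash Q)\|.$$

Here $D(M\backslash\!\backslash Q)$ is the double of $M$ cut along $Q$, and $\|\cdot\|$ is the Gromov norm. The quantity $v_3\|\cdot\|$ is the total volume of the hyperbolic pieces.

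**Prescribed bending** [BO, Théorèmes 2 and 3]. Let $X$ be a compact orientable 3-manifold with hyperbolizable interior. Torus boundary components are allowed. Let $\lambda$ be a multicurve on the other boundary components, with weights in $(0,\pi]$. Then $\lambda$ is the bending lamination of the convex core of a non-Fuchsian geometrically finite metric on $\operatorname{int}X$ if and only if

* $i(\partial R,\lambda)>0$ for every essential annulus or Möbius band $R$, and
* $i(\partial E,\lambda)>2\pi$ for every essential disc $E$.

The weights are exterior dihedral angles, and weight $\pi$ denotes a rank-one cusp. The metric is unique up to isotopy and depends smoothly on the weights. See also [CS, Theorem 1.1 and §2], where torus boundary is omitted to simplify notation.

## 3. Opening the belt

Fix an admissible tangle $T$. Let $X$ be its exterior in the ball, and let $Q\subset\partial X$ be the four-holed sphere on the boundary of the ball. Let $m_1,m_2$ be meridians of the two arcs of $T$. The curves $\gamma,m_1,m_2$ cut the genus two component of $\partial X$ into a west and an east pair of pants.

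Cutting the belted link complement along the geodesic page gives a hyperbolic manifold $C(0)$ with totally geodesic boundary and volume $b(T)$. It is a convex core for $X$, with bending lamination $\pi(\gamma+m_1+m_2)$. Hence:

* **(F1)** $X$ is irreducible, and every incompressible torus in $X$ is boundary parallel.
* **(F2)** Every incompressible annulus in $X$ whose boundary misses $\gamma\cup m_1\cup m_2$ is boundary parallel.
* **(F3)** The boundary of every essential disc meets $\gamma\cup m_1\cup m_2$ at least three times.

The curves of $\partial Q$ are essential in $\partial X$. So a curve in $Q$ that bounds a disc in $\partial X$ bounds one in $Q$.

**Lemma 3.1.** *If $X$ contains an essential disc whose boundary lies in $Q$ and meets $\gamma$ at most four times, then $T$ is a clasp.*

*Proof.* The disc splits the tangle ball into two balls. Each has a positive even number of the endpoints, hence two. After shrinking slightly, each is a ball disjoint from the belt whose boundary meets the belted link twice. A hyperbolic link is prime and nonsplit, so each ball contains just one unknotted arc.

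Thus $T$ is rational. If its slope is $p/q$, the boundary of the disc has intersection number $2|q|$ with $\gamma$. By (F3) and the hypothesis, $|q|=2$. ∎

**Lemma 3.2.** *For $0\le\theta<\pi/2$ there is a convex core $C(\theta)$ for $X$ with bending lamination*
$$\lambda_\theta=(\pi-\theta)\gamma+\pi m_1+\pi m_2 .$$
*If $T$ is not a clasp, it also exists for $\theta=\pi/2$.*

*Proof.* The condition on annuli and Möbius bands depends only on the support of $\lambda_\theta$, and it holds at $\theta=0$.

Let $E$ be an essential disc with boundary in minimal position. Suppose $\partial E$ meets $m_1\cup m_2$ in $m$ points and $\gamma$ in $j$ points. By (F3), $m+j\ge3$. If $m=0$ then $j$ is even, because $\gamma$ separates $Q$. Therefore $m+j/2\ge2$, with equality only for $(m,j)=(0,4)$ and $(1,2)$. It follows that

$$i(\partial E,\lambda_\theta)=m\pi+j(\pi-\theta)>2\pi$$

for $\theta<\pi/2$. The same holds for $\theta=\pi/2$ outside those two cases.

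In case $(0,4)$, $T$ is a clasp by Lemma 3.1. In case $(1,2)$, say $\partial E$ meets $m_1$. The boundary of a regular neighbourhood of $\partial E\cup m_1$ in $\partial X$ bounds a disc in $X$, made of two copies of $E$ and a band. This curve is essential, since it cuts a one-holed torus off a genus two surface. It misses $m_1\cup m_2$ and meets $\gamma$ four times. So again $T$ is a clasp. ∎

For $\theta>0$, the boundary of $C(\theta)$ consists of two totally geodesic twice-punctured discs. They meet at interior angle $\theta$ along the closed geodesic $\gamma$. Let $\ell(\theta)$ be its length.

**Lemma 3.3.** *For $0<\theta<\pi/2$,*
$$\tanh\frac{\ell(\theta)}4\le\sin\theta .$$

*Proof.* The universal cover of $C(\theta)$ is a convex polyhedron $P\subset\mathbb H^3$. Its edges are the lifts of $\gamma$, which are disjoint complete geodesics. Each edge lies in one west face and one east face. So distinct east faces are disjoint.

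*Step 1. Orthogonal projection to the plane of a face $F$ maps $P$ into $F$.*

Let $x\in P\setminus F$, and let $y$ be the point of $F$ nearest to $x$. Suppose $y$ lies on an edge $e$. Then the segment $yx$ is perpendicular to $e$ and lies in the dihedral wedge at $e$. It therefore makes an angle at most $\theta<\pi/2$ with the normal to $e$ that points into $F$. Moving $y$ in that direction shortens the segment, a contradiction. So $y$ is interior to $F$, and it is the orthogonal projection of $x$.

*Step 2. Disjoint faces $F_1,F_2$ lie in disjoint planes $\Pi_1,\Pi_2$.* (For finite polyhedra this is a lemma of Andreev [An].)

Step 1 rules out $\Pi_1=\Pi_2$. Suppose the planes meet in a line $L$, at angle $\varphi\in(0,\pi/2]$. Take a point of $F_1$ and project it alternately to $\Pi_2$ and $\Pi_1$. By Step 1, the resulting points lie alternately in $F_2$ and $F_1$.

All these points lie in one plane perpendicular to $L$, which meets $L$ at a point $o$. Each projection multiplies the hyperbolic tangent of the distance to $o$ by $\cos\varphi$. So the points converge to $o$. Faces are closed, so $o\in F_1\cap F_2$, a contradiction.

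*Step 3. The estimate.*

The west face of $C(\theta)$ is a pair of pants with two cusps and one geodesic boundary of length $\ell=\ell(\theta)$. It contains a simple geodesic arc that separates the cusps and is perpendicular to $\gamma$ at both ends. The right-angled pentagon formula, with one side shrunk to an ideal point, shows that its length $d$ satisfies

$$\sinh(d/2)\,\sinh(\ell/4)=1 .$$

Lift this arc to a segment $\sigma$ in a west face $F$ of $P$, joining edges $e_1$ and $e_2$. Let $F_1,F_2$ be the east faces across these edges. They are distinct, since a face containing both edges would be coplanar with $F$. By Step 2, their planes are disjoint.

Let $H$ be the plane through $\sigma$ perpendicular to $F$. It is perpendicular to $e_1$ and $e_2$. So the planes of $F_1,F_2$ meet $H$ in two disjoint lines that make interior angle $\theta$ with $\sigma$, on the same side of $\sigma$. By symmetry, neither line meets the perpendicular bisector of $\sigma$ in $H$. Thus $\theta$ is at least the angle of parallelism for the distance $d/2$, and

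$$\sin\theta\ \ge\ \frac1{\cosh(d/2)}\ =\ \tanh\frac\ell4 .\qquad∎$$

Let $\overline T$ be the reflection of $T$ in the plane of $\gamma$. This reflection exchanges west and east. The tangle $\overline T$ is admissible, and $b(\overline T)=b(T)$.

**Proposition 3.4.** *For every admissible $T$ and every $k\ge2$,*
$$\operatorname{vol}K\big((T\overline T)^k\big)\ \ge\ 2k\,\big(b(T)-\delta(\pi/k)\big).$$

*Proof.* If $k=2$ and $T$ is a clasp, the right side is $0$. Otherwise $C(\theta)$ exists for $0\le\theta\le\pi/k$, by Lemma 3.2.

The volume $V(\theta)$ of $C(\theta)$ is continuous on this interval. At $\theta=0$ this is continuity of volume in hyperbolic Dehn surgery [Th, NZ], since the double of $C(\theta)$ is a cone filling, of angle $2\theta$, of the double of $C(0)$. In the interior of the interval, the Schläfli formula [Bo] and Lemma 3.3 give

$$V'(\theta)=-\tfrac12\ell(\theta)\ge-2\operatorname{artanh}(\sin\theta).$$

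Hence $V(\pi/k)\ge b(T)-\delta(\pi/k)$.

Now glue $2k$ copies of $C(\pi/k)$ cyclically, reflecting alternately in the east and west faces. The total angle around $\gamma$ is $2\pi$. The result is a complete hyperbolic structure on the complement of $K((T\overline T)^k)$, of volume $2kV(\pi/k)$. ∎

## 4. Hyperbolicity

**Lemma 4.1.** *Let $T_1,T_2$ be admissible. Let $Y$ be the exterior of $T_1+T_2$, and let $Q\subset\partial Y$ be its four-holed sphere.*

1. *$Q$ is incompressible in $Y$.*
2. *Unless both tangles are clasps, every incompressible annulus in $Y$ with boundary in $Q$ is parallel into $\partial Y$.*

*Proof.* Write $Y=X_1\cup_{P_0}X_2$, where $X_i$ is the exterior of $T_i$ and $P_0$ is the middle page. Write $Q=P_1\cup_\gamma P_2$, so that the four-holed sphere of $X_i$ is $Q_i=P_i\cup P_0$. By (F3), $P_0$ is incompressible. Since $T_1+T_2$ is admissible, (F1)–(F3) also hold for $Y$.

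Let $R$ be either a compressing disc for $Q$, or an incompressible annulus with boundary in $Q$ that is not boundary parallel. Isotope $R$, keeping its boundary in $Q$, to minimize first $|\partial R\cap\gamma|$ and then $|R\cap P_0|$. By (F2) and (F3) for $Y$, $\partial R$ meets $\gamma$. So $R\cap P_0$ contains an arc. By incompressibility and irreducibility, no circle of $R\cap P_0$ bounds a disc in $R$.

Suppose an arc of $R\cap P_0$ cuts a disc off $R$. An outermost such disc lies in some $X_i$, and its boundary meets $\gamma$ twice. By (F3), that boundary bounds a disc in $Q_i$. This gives a bigon between $\partial R$ and $\gamma$ in $P_i$, contradicting minimality. Every arc in a disc cuts off a disc, so part 1 follows.

Now let $R$ be an annulus. We have shown that all arcs of $R\cap P_0$ are spanning arcs, so there are no circles. The arcs cut $R$ into rectangles lying alternately in $X_1$ and $X_2$. The boundary of each rectangle meets $\gamma$ four times.

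Say $T_1$ is not a clasp. By Lemma 3.1, the boundary of a rectangle in $X_1$ bounds a disc in $Q_1$. An arc of $\gamma$ cuts a bigon off this disc. By minimality the bigon is not in $P_1$, so it lies in $P_0$. An innermost arc of $R\cap P_0$ in this bigon gives a boundary compression of $R$ towards $Q$.

Boundary compressing $R$ yields a disc with boundary in $Q$. By part 1 and irreducibility, this disc is parallel into $Q$. Hence $R$ is compressible or boundary parallel, a contradiction. ∎

For a word $u=T_1\cdots T_k$ in tangles, put $\bar u=\overline T_k\cdots\overline T_1$.

**Proposition 4.2.** *Let $u,u'$ be words of length at least two in admissible tangles. Suppose $uu'$ does not consist of exactly four clasps. Then $K(uu')$ is hyperbolic, and*

$$\operatorname{vol}K(uu')\ \ge\ \tfrac12\operatorname{vol}K(u\bar u)+\tfrac12\operatorname{vol}K(u'\bar u'). \tag{3}$$

*Proof.* Two pages form a four-holed sphere $Q$ that splits the link exterior $M$ into the exteriors $Y,Y'$ of the sums of $u$ and $u'$. Regard each side as the sum of its first tangle and the remaining ones. Recall that a sum of two or more admissible tangles is admissible and is not a clasp. So Lemma 4.1(1) applies to both sides, and Lemma 4.1(2) applies to at least one side, say $Y$.

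Thus $Q$ is incompressible and $M$ is irreducible. Since $\partial M$ consists of tori and $Q$ is not an annulus, $Q$ is essential.

Let $Z\subset M$ be an incompressible torus meeting $Q$ minimally. If $Z$ misses $Q$, it is boundary parallel by (F1). Otherwise $Q$ cuts $Z$ into incompressible annuli, none of them parallel into $Q$.

By Lemma 4.1(2), each of these annuli in $Y$ is parallel to an annulus in $\partial Y$ that is not contained in $Q$. It is therefore a tube running along one arc of the tangle. So all curves of $Z\cap Q$ are peripheral in $Q$, and we may take them to miss $\gamma$. By (F2), the annuli in $Y'$ are also tubes along arcs. The innermost tubes join up to form a torus parallel to a component of $\partial M$. Since $Z$ is connected, this torus is $Z$. Hence $M$ is atoroidal.

Suppose $M$ were Seifert fibred. The essential separating surface $Q$ has Euler characteristic $-2$, so it would be horizontal. Then $Y$ would be a twisted $I$-bundle over a nonorientable surface of Euler characteristic $-1$. The annulus over the boundary of a Möbius band in that surface would contradict Lemma 4.1(2).

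Thurston's hyperbolization theorem now shows that $M$ is hyperbolic. The doubles of $Y$ and $Y'$ along $Q$ are the exteriors of $K(u\bar u)$ and $K(u'\bar u')$. So (3) follows from [AST, Theorem 9.1]. ∎

## 5. Proof of Theorem A

Hyperbolicity follows from Proposition 4.2. The upper bound holds because volume strictly decreases under Dehn filling [Th], and $K$ is obtained by filling the belt of $T_1+\dots+T_n$.

**The lower bound for $n=2k$.** We use the extremal argument familiar from chessboard estimates in statistical mechanics [FILS]. Consider the finite set of cyclic words $w=w_1\cdots w_{2k}$ in the letters $T_i,\overline T_i$, and put

$$f(w)=\operatorname{vol}K(w)-\sum_{j=1}^{2k}\big(b(w_j)-\delta(\pi/k)\big).$$

We show that $f\ge0$. Suppose instead that its minimum is negative. A word of four clasps has $f(w)=\operatorname{vol}K(w)\ge0$, so it is not a minimizer.

Split a minimizer as $w=uu'$, with $u,u'$ of length $k$. By (3),

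$$f(w)\ge\tfrac12f(u\bar u)+\tfrac12f(u'\bar u').$$

Hence $u\bar u$ is also a minimizer.

Call a string of consecutive letters a *run* if each letter after the first is the reflection of its predecessor. Among all minimizers, choose one with a run of the greatest length $r$, where $1\le r\le 2k$. If $r<k$, choose $u$ to end with this run. Then the minimizer $u\bar u$ has a run of length $2r$, a contradiction.

So $r\ge k$, and we can choose $u$ inside the run. Then $u\bar u=(a\bar a)^k$ for some letter $a$. This word is a minimizer, but it has $f\ge0$ by Proposition 3.4. The contradiction proves the lower bound for all even $n\ge4$, including the case of four clasps.

**The lower bound for odd $n$.** Write $T_1\cdots T_n=uu'$, with lengths $k=\lfloor n/2\rfloor$ and $k'=\lceil n/2\rceil$. By (3) and the even case,

$$\operatorname{vol}(K)\ge\sum_i b(T_i)-\tfrac12\Delta_{2k}-\tfrac12\Delta_{2k'}=\sum_i b(T_i)-\Delta_n .$$

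**Sharpness.** The sum of $2k$ clasps of slopes $\frac12,-\frac12,\dots,\frac12,-\frac12$ is the minimally twisted $2k$-chain link. For $k\ge3$, Thurston [Th, §6.8] computed its volume (see also [KPR, §1]):

$$8k\Big(\Lambda\big(\tfrac\pi4+\tfrac\pi{2k}\big)+\Lambda\big(\tfrac\pi4-\tfrac\pi{2k}\big)\Big)=2k\,v_8-\Delta_{2k}.$$

Each clasp has $b=v_8$, so equality holds. ∎

## 6. Alternating tangles

Colour the regions of a diagram in checkerboard fashion. Each colour gives a *Tait graph*, with a vertex for each region of that colour and an edge for each crossing. The *reduced* graph is obtained by identifying edges that have the same endpoints. Two crossings lie in the same twist region exactly when their edges have the same endpoints in one of the two Tait graphs.

We use two standard results.

* If a connected link diagram is adequate, and $G_A',G_B'$ are its reduced all-$A$ and all-$B$ state graphs, then $|\beta|$ and $|\beta'|$ are the numbers $1-\chi(G_A')$ and $1-\chi(G_B')$ [DL, St]. For reduced alternating diagrams, these graphs are the reduced Tait graphs.
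* If a hyperbolic link $L$ has a prime alternating diagram, then each reduced Tait graph $G'$ satisfies
$$\operatorname{vol}(L)\ge-v_8\,\chi(G'). \tag{4}$$
This combines [La, Theorem 5] with [AST]. Lackenby assumes the diagram is twist-reduced. That can be arranged by flypes, which preserve $\chi(G')$ by the previous item.

Let $T$ be a prime alternating tangle diagram with $c$ crossings that is not an east–west twist. It is admissible by [FKP, Lemma 4.4]; see also [A2].

Let $G$ be the reduced Tait graph containing the north and south regions, with $p$ vertices and $e$ edges. Let $G^*$ be the other one, with $p^*$ vertices and $e^*$ edges. Put $h=1$ if $T$ has a horizontal crossing, and $h=0$ otherwise. Define

$$x(T)=e-h-(p-2),\qquad y(T)=e^*-(p^*-1).$$

Euler's formula gives $p+p^*=c+3$. A twist region with $s$ crossings loses $s-1$ edges under reduction [FKP, Lemma 5.2], so $e+e^*=c+\operatorname{tw}(T)$. Hence

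$$x(T)+y(T)=\operatorname{tw}(T)-h=t(T). \tag{5}$$

**Lemma 6.1.** $\;b(T)\ge v_8\max\{x(T),y(T)\}\ge v_8\lceil t(T)/2\rceil$.

*Proof.* Let $D_r$ be the Conway sum of $r\ge5$ copies of $T$. It is a connected alternating diagram, and its link is hyperbolic by Theorem A.

To see that $D_r$ is prime, it suffices to check that two regions share at most one edge. This holds within each copy of $T$, by primeness, which settles every pair that includes a region interior to a copy. The remaining adjacent pairs consist of the north or south region and a region between consecutive copies. Such a pair shares only the edge connecting those copies.

One reduced Tait graph of $D_r$ consists of $r$ copies of $G$, with the north vertices identified, the south vertices identified, and the north–south edges identified if present. The other is a cyclic chain of $r$ copies of $G^*$. Their negative Euler characteristics are $r\,x(T)+h-2$ and $r\,y(T)$.

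By the upper bound in Theorem A and by (4),

$$r\,b(T)>v_8\max\{r\,x(T)+h-2,\ r\,y(T)\}.$$

Divide by $r$ and let $r\to\infty$. The second inequality of the lemma follows from (5), since $x(T)$ and $y(T)$ are integers. ∎

For a Conway sum as in Theorem B, write $x_i=x(T_i)$, and similarly for the other quantities. Theorem A and Lemma 6.1 give

$$\operatorname{vol}(K)\ \ge\ v_8\sum_i\max\{x_i,y_i\}-\Delta_n . \tag{6}$$

**Proof of Theorem B.** Hyperbolicity follows from Theorem A. The first inequality follows from (5) and (6).

Crossings in the same twist region of some $T_i$ lie in the same twist region of $D$. All horizontal crossings of all the $T_i$ lie in a single twist region of $D$. Therefore

$$\operatorname{tw}(D)\le1+\sum_i t(T_i), \tag{7}$$

which gives the second inequality. The clasps $\pm\frac12$ have $t=1$, so the chain links of §5 attain the first inequality. ∎

**Proof of Theorem C(1).** In each $T_i$, the all-$A$ state follows the boundaries of the regions of one colour. Say that $i\in I$ if this is the colour of the north and south regions, and $i\in J$ otherwise.

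For $i\in I$, the state in $T_i$ consists of $p_i-2$ circles and two arcs running from west to east. For $i\in J$, it consists of $p_i^*-2$ circles and two arcs running from north to south.

If $J=\emptyset$, the arcs join to form two circles, and all horizontal crossings give at most one edge of $G_A'$. Then

$$-\chi(G_A')\le1+\sum_i(e_i-h_i)-2-\sum_i(p_i-2)=\sum_i x_i-1 .$$

If $J\ne\emptyset$, the arcs join to form $|J|$ circles. For $i\in I$, the two arcs in $T_i$ lie on the same circle, so adequacy forces $h_i=0$. Gluing the tangles can only identify further edges. Hence

$$-\chi(G_A')\le\sum_{i\in I}(e_i-p_i+2)+\sum_{i\in J}(e_i^*-p_i^*+2)-|J|=\sum_{i\in I}x_i+\sum_{i\in J}y_i .$$

The same argument applies to $G_B'$. So $\max\{|\beta|,|\beta'|\}-1\le\sum_i\max\{x_i,y_i\}$, and (6) gives the bound.

For optimality, take the alternating sum of $n$ clasps of slope $\frac12$. One reduced Tait graph has $n+2$ vertices and $2n$ edges, so $\max\{|\beta|,|\beta'|\}\ge n-1$. The volume is less than $nv_8$. Letting $n\to\infty$ rules out any larger coefficient. ∎

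**Proof of Theorem C(2).** We bound $b$ on rational tangles by filling to a two-bridge link, much as in [FKP2]. By [GF, Theorem B.3], a hyperbolic two-bridge link with reduced alternating diagram $D'$ has volume greater than $2v_3\operatorname{tw}(D')-2.7066$.

Let $T$ be one of the $T_i$. Let $D'$ be the Conway sum of two copies of $T$ and a single crossing, with its sign chosen so that $D'$ is alternating. Absorbing the crossing into one copy shows that $D'$ is a sum of two rational tangles, hence a diagram of a two-bridge link. It is prime by the argument in Lemma 6.1.

With three summands, crossings in different summands lie in the same twist region only if both are horizontal. So $\operatorname{tw}(D')=2t(T)+1\ge3$, and the link is hyperbolic. It is obtained by filling the belt of a belted link of volume $2b(T)$. Therefore

$$2b(T)>2v_3\,(2t(T)+1)-2.7066,$$

and so $b(T)>2v_3\,t(T)-0.34$. Sum over the tangles, and apply Theorem A and (7). ∎
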